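\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{defin}{Definition}
\newtheorem{remark}{Remark}

\newcommand\RR{\mathbb R}
\newcommand\pa{\partial}
\newcommand\CI{\mathcal C^{\infty}}
\newcommand\CIc{\mathcal C^{\infty}_c}
\newcommand\dCI{\dot{\mathcal C}^{\infty}}
\newcommand\CmI{\mathcal C^{-\infty}}
\newcommand\PsiF[1]{\Psi_{\Phi}^{#1}}
\newcommand\Psis[1]{\Psi_{\operatorname{sus}}^{#1}}
\newcommand\ff{\operatorname{ff}}
\newcommand\Op{\operatorname{Op}}
\newcommand\Id{\operatorname{Id}}
\newcommand\supp{\operatorname{supp}}
\newcommand\ang[1]{\langle #1\rangle}

\title[Freezing coefficients at a fibred boundary]
{Freezing coefficients on manifolds with fibred boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

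\begin{document}

\begin{abstract}
By a theorem of Mazzeo and Melrose, an operator in the fibred cusp calculus
is Fredholm precisely when its symbol and its normal operator are
invertible. A short proof is given, for all orders, bundles and weighted
Sobolev spaces, which includes the rapid vanishing of the null space. Both
implications come from one estimate, comparing the operator near a single
fibre of the boundary with a convolution operator. Neither the composition
theorem for the calculus nor any $C^*$-algebra is used.
\end{abstract}

\maketitle

\section*{Introduction}

On a closed manifold the principal symbol decides whether a
pseudodifferential operator is Fredholm. When there is a boundary at
infinity, the model operators which govern the behaviour there must be
inverted as well. Results of this type are commonly obtained after an
algebra of operators has been built, either by constructing a parametrix in
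it or by studying its representations. The aim here is to show that for the
fibred cusp operators of Mazzeo and Melrose \cite{MM} the criterion can be
read directly from the definition of the kernels.

The data are a compact manifold with boundary $X$ of dimension $n,$ a
fibration $\phi:\pa X\longrightarrow Y$ with fibre $Z,$ and a boundary
defining function $x.$ Set $d=\dim Y+1.$ If $y$ and $z$ are coordinates on
the base and the fibre, the fibred cusp vector fields
$\mathcal V_\Phi(X)$ are locally spanned by $x^2\pa_x,$ $x\pa_{y_j}$ and
$\pa_{z_i}.$ Associated with them are Sobolev spaces $H^s_\Phi(X)$ and
spaces of pseudodifferential operators $\PsiF m(X;E,F)$ acting between
sections of vector bundles. Such an operator $P$ has a symbol $\sigma(P)$ and
a normal operator, which is a family $N_y(P),$ $y\in Y,$ of
translation-invariant, or `suspended', operators on $\RR^d\times Z.$ It is
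\emph{fully elliptic} if the symbol is invertible and the normal operator is
invertible within the algebra of smooth suspended families. The definitions
are recalled in \S\ref{S.K}.

\begin{theorem}[Mazzeo and Melrose]\label{T}
Let $P\in\PsiF m(X;E,F)$ and $s,l\in\RR.$ The map
\begin{equation*}
P:x^lH^s_\Phi(X;E)\longrightarrow x^lH^{s-m}_\Phi(X;F)
\end{equation*}
is Fredholm if and only if $P$ is fully elliptic. In that case its null
space lies in $\dCI(X;E),$ the space of smooth sections vanishing to infinite
order at $\pa X,$ and its range has a complement in $\dCI(X;F).$
\end{theorem}

This is Proposition~9 of \cite{MM}. Theorem~1 there, on operators of order
zero acting on $L^2(X),$ is a special case. The symbols may be either
classical or of type $1,0.$

The proof runs as follows. In the variables $w=(1/x,y/x),$ with $y=0$ at a
point $\bar y\in Y,$ a small neighbourhood of the fibre over $\bar y$ becomes
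the far end of a narrow cone in $\RR^d,$ multiplied by $Z.$ If $\chi_\delta$
localizes to such a neighbourhood, of size $\delta,$ and $\psi$ is a fixed
larger cutoff, then
\begin{equation*}
\big\|\big(\psi P\psi-N_{\bar y}(P)\big)\chi_\delta\big\|=O(\delta)
\end{equation*}
on every weighted Sobolev space. If $N_{\bar y}(P)$ is invertible, a Neumann
series therefore gives regularity and decay near the fibre. If $P$ is
Fredholm, sliding a test function out along the axis of the cone shows that
$N_{\bar y}(P)$ is invertible. The cutoffs cause no trouble, since
commutation with them gains both a derivative and a power of $x.$

In \cite{MM} composition is treated on a blown-up triple space. Boundedness
is then derived from an approximate square root, and sufficiency from an
iterated parametrix; the argument for necessity is not written out. Debord,
Lescure and Rochon \cite{DLR} prove the criterion for classical operators on
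manifolds with fibred corners, again after establishing a composition
theorem, although by another method. A different route passes through the
$C^*$-algebras of groupoids, see Lauter, Monthubert and Nistor \cite{LMN} and
Carvalho, Nistor and Qiao \cite{CNQ}; it rests on amenability and on
exhaustive families of representations. Hintz \cite{Hi} constructs many
algebras without triple spaces, but does not treat normal operators. None of
these constructions is needed below, and only definitions are taken from
\cite{MM}. On the other hand we do not recover the composition theorem or
the parametrix, which have other uses.

The devices employed are old, and the point is that they suffice. Freezing
coefficients goes back to Korn and Schauder. Localization by functions which
commute with an operator modulo compact errors is Simonenko's principle
\cite{Si}. Its use on stratified spaces by Nazaikinskii, Savin and Sternin
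\cite{NSS}, for operators of edge type, is the closest in spirit to the
present argument. Translation to infinity is the method of limit operators
\cite{RRS}. Euclidean coordinates near the boundary are familiar from the
scattering and many-body calculi \cite{Me94,Va}, and
Proposition~\ref{P.F} begins with a variant of the local representation in
\cite[\S3]{MM}. The last step of \S\ref{S.N} is a known property of the
suspended algebra (compare \cite{Me95,LP}); it is proved here by the
conjugation device of Cordes \cite{Co}.

\section{Kernels and Sobolev spaces}\label{S.K}

For the sake of notation $\pa X$ is taken to be connected. Otherwise one works
at each component in turn, allowing $Y,$ $Z,$ $d$ and the weight $l$ to
depend on the component. The bundles are given Hermitian metrics and are
mostly suppressed.

Fix a collar $[0,\epsilon)_x\times\pa X.$ Given $\bar y\in Y,$ choose a
coordinate ball $B$ centred at $\bar y$ over which $\phi$ is trivial, put
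$U=[0,\epsilon)_x\times B_y\times Z$ and identify the bundles over $U$ with
pull-backs from $Z.$ By a \emph{base cutoff} we mean a function of $(x,y)$
in $\CIc([0,\epsilon)\times B),$ regarded as a function on $X.$ The map
\begin{equation*}
w=(w_0,\dots,w_{d-1})=(1/x,y/x)
\end{equation*}
identifies the interior of $U$ with an open subset of $M=\RR^d\times Z,$ and
\begin{equation}
\pa_{w_0}=-x(x\pa_x+y\cdot\pa_y),\qquad \pa_{w_j}=x\pa_{y_j}\ (j\ge1),
\qquad dw=x^{-d-1}dx\,dy.
\label{K.1}
\end{equation}
Thus $\mathcal V_\Phi(X)$ is spanned over $U$ by the $\pa_{w_j}$ and the
vector fields on $Z.$ Recentring the coordinates $y$ changes $w$ by a linear
transformation.

Let $\nu$ be $x^{-d-1}$ times a smooth positive density on $X.$ For an
integer $s\ge0,$ $H^s_\Phi$ consists of the sections which lie in
$L^2(X,\nu),$ and remain there after up to $s$ elements of
$\mathcal V_\Phi(X)$ are applied. Other orders are defined by complex
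interpolation and duality; Remark~\ref{R.S} shows that this agrees with
\cite{MM}. We write
\begin{equation*}
H^{s,l}(X)=x^lH^s_\Phi(X),\qquad H^{s,l}(M)=\ang{w}^{-l}H^s(M),
\end{equation*}
where $\ang w=(1+|w|^2)^{1/2},$ and denote both norms by $\|\cdot\|_{s,l}.$
The $L^2$ space of a smooth density on $X$ is $H^{0,-(d+1)/2}(X).$

Since $x\ang w$ is smooth and positive on $U,$ it follows from \eqref{K.1}
that multiplication by a base cutoff is bounded from either of these two
spaces to the other. This is immediate for integers $s\ge0$ and extends to
all $s$ by interpolation and duality. The familiar properties of the spaces
on $M$ therefore pass to $X.$ Namely, $\CIc(X^\circ)$ is dense in
$H^{s,l}(X),$ the dual with respect to $\nu$ is $H^{-s,-l}(X),$ the
intersection of all the spaces is $\dCI(X),$ their union is the space
$\CmI(X)$ of extendible distributions, and the inclusion
$H^{s,l}(X)\hookrightarrow H^{s-1,l-1}(X)$ is compact.

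Next we recall the operators. Primes indicate variables on the right factor
of $X^2.$ Let $X^2_b$ be $X^2$ with the corner $(\pa X)^2$ blown up, and let
$\Phi$ be the part of the new face where $x'/x=1$ and the two boundary
points lie in the same fibre. Blowing up $\Phi$ gives $X^2_\Phi,$ with front
face $\ff.$ The other boundary hypersurfaces will be called the \emph{side
faces}. The space $\PsiF m(X;E,F)$ consists of the operators
\begin{equation*}
Pu(q)=\int K(q,q')u(q')\,\nu(q')
\end{equation*}
for which $K$ lifts to $X^2_\Phi$ to be conormal of order $m$ to the lifted
diagonal $D_\Phi,$ smoothly up to $\ff,$ and to vanish to infinite order at
the side faces.

Over $U\times U$ set
\begin{equation*}
v=w-w',\qquad \theta=x'v=\Big(\frac{x'}x-1,\ \frac{x'}xy-y'\Big).
\end{equation*}
Where $0<x'/x<\infty,$ the functions $x',y',\theta,z,z'$ are coordinates on
$X^2_b,$ and $\Phi=\{x'=0,\ \theta=0\}.$ Hence, away from the side faces,
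$X^2_\Phi$ has the projective coordinates
\begin{equation}
(x',y',v,z,z'),\quad\text{with}\quad \ff=\{x'=0\},\quad
D_\Phi=\{v=0,\ z=z'\}.
\label{K.2}
\end{equation}
Write $K\nu=\kappa(x',y';v,z,z')\,dw'dz',$ for a fixed smooth positive
density $dz'$ on $Z.$ The symbol $\sigma(P)$ is the Fourier transform of the
kernel across $D_\Phi,$ taken modulo symbols of order $m-1.$ The normal
operator is the restriction of the kernel to $\ff,$ acting on $M$ by
\begin{equation*}
N_y(P)g(w,z)=\int\kappa(0,y;w-w',z,z')\,g(w',z')\,dw'dz'.
\end{equation*}
Its symbol is the restriction of $\sigma(P)$ to the fibre over $y.$ The
variables used on $\ff$ in \cite{MM} are $-v_0$ and $v_j-y_jv_0,$ so they
differ from $v$ by a linear transformation.

The suspended operators $\Psis m$ are the operators on $M$ with kernel
$k(w-w',z,z'),$ where $k$ is the sum of a Schwartz function and a compactly
supported distribution conormal of order $m$ to $\{v=0,\ z=z'\}.$ We identify
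such an operator with $k$ and give $\Psis m$ its natural Fr\'echet topology.
That $N_y(P)$ is a smooth family in $\Psis m$ will be seen in
Proposition~\ref{P.F}.

\begin{defin}
An operator $P\in\PsiF m(X;E,F)$ is \emph{fully elliptic} if $\sigma(P)$ has an
inverse of order $-m$ over the whole of $X,$ and $N_y(P)$ has an inverse in
$\Psis{-m}$ which depends smoothly on $y\in Y.$
\end{defin}

We shall quote three facts from the theory on manifolds without boundary.
\begin{enumerate}
\item[(a)] An operator with symbol in $S^m_{1,0}(\RR^n\times\RR^n)$ is
bounded from $H^s$ to $H^{s-m}$ for all $s,$ with norm controlled by finitely
many seminorms of the symbol \cite[Theorem~18.1.13]{Ho}.
\item[(b)] If $P$ is elliptic of order $m,$ $g\in H^{s-1}$ is supported in a
fixed compact set and $Pg$ is in $H^{s-m}$ near that set, then $g\in H^s,$
with the corresponding estimate \cite[\S18.1]{Ho}.
\item[(c)] The suspended operators form a filtered $*$-algebra with the usual
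symbol calculus. In particular, a smooth family in $\Psis m$ with invertible
symbol has a smooth family of two-sided parametrices in $\Psis{-m},$ with
errors smooth in $\Psis{-\infty}$ \cite{Me95,LP}. This is the ordinary
symbolic construction on $M,$ carried out invariantly under translations.
\end{enumerate}

In place of composition in $\PsiF*(X)$ we use only the following operations
on kernels.

\begin{lemma}\label{L.O}
Let $P\in\PsiF m(X).$
\begin{enumerate}
\item[(i)] The formal adjoint $P^*$ with respect to $\nu$ is in $\PsiF m(X),$
with symbol $\sigma(P)^*$ and normal operator $N_y(P)^*.$
\item[(ii)] For $l\in\RR,$ $x^{-l}Px^l$ is in $\PsiF m(X)$ and has the same
symbol and normal operator as $P.$
\item[(iii)] If $f\in\CI(X)$ is constant on each fibre of $\phi$ then
$[P,f]\in x\PsiF{m-1}(X).$
\end{enumerate}
\end{lemma}

\begin{proof}
Exchange of the factors lifts to a diffeomorphism of $X^2_\Phi$ which
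preserves $D_\Phi$ and acts on $\ff$ by $(y,v,z,z')\mapsto(y,-v,z',z).$ This
gives (i), the adjoint of $N_y(P)$ being taken with respect to the density
and metrics frozen at the fibre.

In (ii) the kernel is multiplied by $(x'/x)^l=(1+x'v_0)^l.$ This equals $1$ on
$\ff$ and on $D_\Phi,$ and is smooth apart from powers of the defining
functions of the side faces, which the kernel absorbs.

In (iii) the kernel is multiplied by $f(q')-f(q),$ which vanishes on $\ff$
and on $D_\Phi.$ The lift of $x$ is a product of defining functions, in which
that of $\ff$ occurs once. So $(f(q')-f(q))/x$ is smooth apart from poles at
the side faces, and it still vanishes on $D_\Phi.$ Multiplication by such a
function lowers the conormal order by one.
\end{proof}

\section{Freezing at a fibre}\label{S.F}

Suppose that $k(w';\cdot)$ is a smooth function of $w'\in\RR^d$ with values
in $\Psis m,$ and that it is bounded together with each of its derivatives.
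Let $\Op(k)$ be the operator on $M$ with kernel $k(w';w-w',z,z').$ Constant
functions $k$ give the suspended operators themselves.

\begin{lemma}\label{L.B}
For all $s$ and $l,$ $\Op(k):H^{s,l}(M)\longrightarrow H^{s-m,l}(M)$ is
bounded. Its norm is at most a constant times the supremum of finitely many
seminorms of finitely many derivatives of $k.$
\end{lemma}

\begin{proof}
Conjugation by $\ang w^l$ multiplies $k$ by $\ang{w'+v}^l\ang{w'}^{-l}.$ Every
derivative of this factor is $O(\ang v^{|l|}),$ uniformly in $w',$ so it acts
continuously on the class of $k$ considered, and we may take $l=0.$

Cutoffs in $v$ and on $Z^2$ split $\Op(k)$ into finitely many pieces supported
near the diagonal and a remainder. In coordinates, each of the former is the
adjoint of an operator with symbol in $S^m_{1,0}(\RR^n\times\RR^n),$ so (a)
applies. The remainder has a smooth kernel with all derivatives
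$O(\ang{w-w'}^{-\infty}).$ By Schur's test it maps $H^{-j}$ to $H^j$ for
every $j.$ Each bound involves only finitely many seminorms.
\end{proof}

Fix $\chi\in\CIc(\RR^d)$ equal to $1$ near the origin. For small $\delta>0$
the function $\chi_\delta=\chi(x/\delta,y/\delta)$ is a base cutoff. The next
result contains the estimate on which the theorem depends.

\begin{prop}\label{P.F}
Let $P\in\PsiF m(X),$ let $\psi$ be a base cutoff and regard $A=\psi P\psi$ as
an operator on $M.$ Then $A=\Op(k)$ where, as a function of $(x',y'),$
\begin{equation}
k\in\CIc\big([0,\epsilon)\times B;\Psis m\big),\qquad
k(0,y)=\psi(0,y)^2N_y(P).
\label{F.1}
\end{equation}
If $\psi=1$ near $(0,0)$ and $N=N_{\bar y}(P),$ then for all $s$ and $l$
\begin{equation}
\|(A-N)\chi_\delta\|_{H^{s,l}(M)\to H^{s-m,l}(M)}\le C_{s,l}\,\delta.
\label{F.2}
\end{equation}
\end{prop}

\begin{proof}
Take $k=\psi(q)\,\kappa\,\psi(q'),$ extended by zero. In the coordinates
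\eqref{K.2} the definition of $\PsiF m(X)$ says that, for bounded $v,$ this is
conormal and smooth in $(x',y')$ up to $x'=0,$ with the stated value there. To
obtain \eqref{F.1} it remains to check that on $|v|\ge1$ all derivatives of
$k$ in these coordinates are $O(|v|^{-\infty}).$ Let $\beta(\theta)$ be
smooth, supported in $|\theta|<\frac12$ and equal to $1$ near $\theta=0.$

On the part of the support of $\beta k$ where $|v|\ge1,$ coordinates on
$X^2_\Phi$ are
\begin{equation*}
1/|v|,\quad v/|v|,\quad |\theta|=x'|v|,\quad y',\quad z,\quad z'.
\end{equation*}
In them $\beta k$ is smooth and vanishes to infinite order at the side face
$1/|v|=0.$ Each coordinate vector field of \eqref{K.2} is $|v|$ times a
smooth vector field in these variables, so $\beta k$ decays as required.

The kernel $(1-\beta)k$ vanishes near $\ff$ and $D_\Phi.$ It is therefore
smooth on $X^2_\Phi$ and vanishes to infinite order at every boundary face,
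which means that it is the lift of an element of $\dCI(X^2).$ Now
$|v|\le C/(xx'),$ and by \eqref{K.1} the coordinate vector fields of
\eqref{K.2} are $(x')^{-2}$ times smooth vector fields on $U^2.$ So this
part decays as required too.

By \eqref{K.1}, $\pa_w^\alpha$ is $x^{|\alpha|}$ times a differential operator
of order $|\alpha|$ in $(x,y)$ with smooth coefficients. In particular all
$w'$-derivatives of $k$ are bounded. On the support of $\chi_\delta$ we have
$x+|y|=O(\delta).$ Hence the $w'$-derivatives of $\chi_\delta(x',y')$ are
bounded uniformly in $\delta,$ while on its support $k-k(0,0)$ and all of its
$w'$-derivatives are $O(\delta)$ in $\Psis m.$ Since
\begin{equation*}
(A-N)\chi_\delta=\Op\big(\chi_\delta\cdot(k-k(0,0))\big),
\end{equation*}
Lemma~\ref{L.B} gives \eqref{F.2}.
\end{proof}

Any open cover of $\{0\}\times Y$ in $[0,\epsilon)\times Y$ has a finite
subcover, and so gives a finite partition of unity
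\begin{equation}
1=f_0+f_1+\dots+f_J\quad\text{on }X
\label{F.3}
\end{equation}
with $f_0\in\CIc(X^\circ)$ and $f_1,\dots,f_J$ base cutoffs subordinate to the
cover. All of these functions are constant on the fibres of $\phi.$

\begin{corollary}\label{C.B}
Each $P\in\PsiF m(X)$ is bounded from $H^{s,l}(X)$ to $H^{s-m,l}(X).$ If $f$ is
as in Lemma~\ref{L.O}{\rm(iii)} then
\begin{equation}
\|[P,f]u\|_{s-m,l}\le C\|u\|_{s-1,l-1}.
\label{F.4}
\end{equation}
\end{corollary}

\begin{proof}
Choose $\psi_j$ of the same type as $f_j$ in \eqref{F.3} and equal to $1$ near
its support. Then $\psi_jPf_j$ is bounded, by (a) if $j=0$ and by
Proposition~\ref{P.F} and Lemma~\ref{L.B} otherwise. The kernel of
$(1-\psi_j)Pf_j$ vanishes near $\ff$ and $D_\Phi,$ so it lies in $\dCI(X^2)$
and defines a bounded map between any two of the spaces. Applying the result
to $x^{-1}[P,f]\in\PsiF{m-1}(X)$ gives \eqref{F.4}.
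\end{proof}

\begin{remark}\label{R.S}
For $s>0,$ the space $H^s_\Phi$ is defined in \cite{MM} by requiring $u$ and
$\PsiF s(X)u$ to lie in $L^2,$ and $H^{-s}_\Phi$ is defined as the span of
$\PsiF s(X)L^2;$ here we use symbols of type $1,0.$ By Lemma~\ref{L.O}(ii) the
choice of density only shifts the weight, so take $L^2=L^2(X,\nu).$
Corollary~\ref{C.B} gives one inclusion between these spaces and ours in each
case.

For the other, let $f\in\CI(X)$ be supported in a coordinate patch, using the
coordinates $(w,z)\in\RR^n$ if the patch meets the boundary. Let $\Lambda_\pm$
be $\ang D^{\pm s}$ with its convolution kernel cut off to a small ball, which
changes the kernel by a Schwartz function. By \eqref{K.2},
$\Lambda_+f\in\PsiF s(X).$ If $u$ and $\Lambda_+fu$ are in $L^2$ then
$fu\in H^s(\RR^n).$ If instead $fu\in H^{-s}(\RR^n),$ and $\tilde f$ is a
slightly larger cutoff, then
\begin{equation*}
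fu=\Lambda_+\tilde f(\Lambda_-fu)+(\Id-\Lambda_+\Lambda_-)fu
\in\PsiF s(X)L^2+L^2,
\end{equation*}
and $\Id\in\PsiF s(X).$ Thus the two definitions agree.
\end{remark}

\section{Regularity and the Fredholm property}\label{S.R}

Full ellipticity allows a derivative and a power of $x$ to be gained at the
same time.

\begin{prop}\label{P.R}
Let $P\in\PsiF m(X)$ be fully elliptic. If $u\in H^{s-1,l-1}(X)$ and
$Pu\in H^{s-m,l}(X)$ then $u\in H^{s,l}(X)$ and
\begin{equation}
\|u\|_{s,l}\le C\big(\|Pu\|_{s-m,l}+\|u\|_{s-1,l-1}\big).
\label{R.1}
\end{equation}
\end{prop}

\begin{proof}
If $f$ is constant on the fibres of $\phi$ then $Pfu=fPu+[P,f]u,$ so by
\eqref{F.4} the right side of \eqref{R.1} controls $\|Pfu\|_{s-m,l}.$ In view
of \eqref{F.3} it is therefore enough to treat two cases. The first is that of
$u$ supported in a fixed compact subset of $X^\circ,$ and this is (b). The
second is that of $u$ supported in a neighbourhood of the fibre over a point
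$\bar y,$ which we are free to choose, depending on $\bar y,$ $s$ and $l.$

Take $\psi,$ $A$ and $N$ as in \eqref{F.2}. Since $N^{-1}\in\Psis{-m},$
Lemma~\ref{L.B} and \eqref{F.2} allow $\delta$ to be chosen so that
\begin{equation*}
T=N^{-1}(A-N)\chi_\delta
\end{equation*}
has norm at most $\frac12$ on both $H^{s-1,l-1}(M)$ and $H^{s,l}(M).$ If $u$
is supported where $\psi=\chi_\delta=1$ then
\begin{equation*}
(\Id+T)u=N^{-1}Au=N^{-1}\psi Pu\in H^{s,l}(M).
\end{equation*}
Hence $u=\sum_{j\ge0}(-T)^jN^{-1}\psi Pu$ in $H^{s-1,l-1}(M).$ The series also
converges in $H^{s,l}(M),$ where its norm is at most $C\|Pu\|_{s-m,l}.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}: sufficiency]
The inclusion of $H^{s,l}(X)$ in $H^{s-1,l-1}(X)$ is compact, so \eqref{R.1}
implies that $P$ has finite dimensional null space and closed range. Repeated
use of Proposition~\ref{P.R} places the null space in
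$\bigcap_jH^{s+j,l+j}(X)=\dCI(X;E).$

By Lemma~\ref{L.O}(i), $P^*$ is fully elliptic too. Its null space on
$H^{m-s,-l}(X)$ is therefore a finite dimensional subspace of $\dCI(X;F),$ and
the range of $P$ is the annihilator of this subspace. Since the $L^2$ pairing
is positive definite on it, this subspace is a complement to the range.
\end{proof}

\section{Necessity of full ellipticity}\label{S.N}

Suppose now that $P$ is Fredholm for one pair $s,l.$ By Lemma~\ref{L.O}(ii) we
may take $l=0.$ Then \eqref{R.1} holds for all $u\in H^{s,0}(X).$ Indeed, $P$
is bounded below on a complement to its null space, and on the null space all
norms are equivalent. The same applies to $P^*,$ with $m-s$ in place of $s.$
Full ellipticity will be deduced in three steps.

\begin{lemma}\label{L.N}
For each $\bar y\in Y$ the operator
$N=N_{\bar y}(P):H^s(M)\longrightarrow H^{s-m}(M)$ is invertible.
\end{lemma}

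\begin{proof}
Take $\psi$ and $A$ as in \eqref{F.2}, and $\delta$ so small that
$\psi\chi_\delta=\chi_\delta.$ For $g\in\CIc(M)$ let $g_t$ be the translate of
$g$ by $t$ in the $w_0$ direction. On its support $x$ and $y$ are $O(1/t).$ So
for large $t$ we have $\chi_\delta g_t=g_t$ and $\|g_t\|_{s-1,-1}=O(1/t),$ and
\begin{equation*}
Pg_t=Ag_t+(1-\psi)[P,\chi_\delta]g_t,\qquad
Ag_t=Ng_t+(A-N)\chi_\delta g_t.
\end{equation*}
Insert $g_t$ in \eqref{R.1} and use \eqref{F.2} and \eqref{F.4}. Both $N$ and
the unweighted norms on $M$ are translation-invariant, so
\begin{equation*}
\|g\|_{H^s(M)}\le C\big(\|Ng\|_{H^{s-m}(M)}+\delta\|g\|_{H^s(M)}\big)+O(1/t),
\end{equation*}
with $C$ independent of $g,$ $\delta$ and $t.$ Letting $t\to\infty$ and then
$\delta\to0$ shows that $N$ is bounded below. The same argument for $P^*$
shows that $N^*:H^{m-s}(M)\longrightarrow H^{-s}(M)$ is bounded below, so $N$
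is onto.
\end{proof}

The symbol is recovered by the classical test with oscillating functions,
applied to $P$ in the interior and to the normal operator at the boundary.

\begin{lemma}\label{L.S}
The symbol $\sigma(P)$ has an inverse of order $-m$ over $X.$
\end{lemma}

\begin{proof}
Let $p\in X.$ If $p\in X^\circ,$ let $a(q,\xi)$ be a local symbol of $P$ near
$p.$ If $p$ is the boundary point $(\bar y,z),$ identify it with $(0,z)\in M$
and let $a$ be a local symbol of $N_{\bar y}(P)$ there. In both cases
$a(p,\xi)$ represents $\sigma(P)$ at $p,$ and we may take $a$ compactly
supported in $q\in\RR^n.$ By \eqref{R.1} or Lemma~\ref{L.N},
\begin{equation*}
\|g\|_{H^s}\le C\big(\|a(q,D)g\|_{H^{s-m}}+\|g\|_{H^{s-1}}\big)
\end{equation*}
for smooth $g$ supported near $p;$ the part of the kernel away from the
diagonal contributes only to the last term.

Take $g=e^{iq\cdot\xi}h(q)e,$ with $e$ a unit vector and $h$ a smooth function
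supported near $p$ with $\|h\|_{L^2}=1.$ As $|\xi|\to\infty,$ Taylor's formula
gives
\begin{equation*}
e^{-iq\cdot\xi}a(q,D)g=a(q,\xi)he+O(|\xi|^{m-1})\quad\text{in }\CIc.
\end{equation*}
Also $\|e^{iq\cdot\xi}b\|_{H^r}=|\xi|^r\big(\|b\|_{L^2}+O(|\xi|^{-1})\big)$ for
each $r,$ uniformly for $b$ in bounded subsets of $\CIc.$ Hence
\begin{equation*}
1\le C\sup_{q\in\supp h}|\xi|^{-m}|a(q,\xi)e|+O(|\xi|^{-1}),
\end{equation*}
where $C$ does not depend on $h.$ The functions $|\xi|^{-m}a(\cdot,\xi),$ for
$|\xi|\ge1,$ are uniformly Lipschitz. Choosing the support of $h$ small
enough, we obtain $|a(p,\xi)e|\ge c|\xi|^m$ for all large $\xi$ and all unit
$e,$ with $c>0.$

A representative of $\sigma(P)$ has the same uniform Lipschitz property on
$X,$ up to the boundary. So this lower bound extends to a neighbourhood of
$p$ in $X,$ and by compactness it holds uniformly. The same is true of
$\sigma(P)^*=\sigma(P^*).$ Thus $\sigma(P)$ is invertible for large $\xi$ with
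inverse $O(|\xi|^{-m}),$ and the inverse is then a symbol of order $-m.$
\end{proof}

It remains to place the inverses found in Lemma~\ref{L.N} in the suspended
algebra.

\begin{lemma}\label{L.I}
The inverses of $N_y=N_y(P)$ form a smooth family in $\Psis{-m}.$
\end{lemma}

\begin{proof}
We work locally in $y.$ By Lemma~\ref{L.S} and (c) there is a smooth family
$G_y\in\Psis{-m}$ for which $R_y=\Id-G_yN_y$ and $R'_y=\Id-N_yG_y$ are smooth
families in $\Psis{-\infty}.$ Then
\begin{equation*}
N_y^{-1}=G_y+R_yG_y+Q_y,\qquad Q_y=R_yN_y^{-1}R'_y,
\end{equation*}
and only $Q_y$ needs attention. It commutes with translations and maps
$H^{-j}(M)$ to $H^j(M)$ for all $j.$ Its kernel is therefore a smooth function
$b_y(w-w',z,z')$ with bounded derivatives.

For $\xi\in\RR^d$ write $L^\xi=e^{-i\xi\cdot w}Le^{i\xi\cdot w};$ this
multiplies the kernel of $L$ by $e^{-i\xi\cdot v}.$ The operators $N_y^\xi,$
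$R_y^\xi$ and $(R'_y)^\xi$ are smooth in $(y,\xi)$ as suspended operators, and
so in operator norm, by Lemma~\ref{L.B}. Hence $(N_y^\xi)^{-1}$ is smooth with
values in the bounded operators from $H^{s-m}(M)$ to $H^s(M),$ and $Q_y^\xi$ is
smooth with values in the bounded operators from $H^{-j}(M)$ to $H^j(M),$ for
every $j.$ Differentiating at $\xi=0$ shows that each
$v^\alpha\pa_y^\gamma b_y$ is bounded with all its derivatives, locally
uniformly in $y.$ Thus $b_y$ is a smooth family of Schwartz functions, that
is, $Q_y$ is a smooth family in $\Psis{-\infty}.$
\end{proof}

Lemmas~\ref{L.S} and \ref{L.I} together say that $P$ is fully elliptic, and the
proof of Theorem~\ref{T} is complete.

\end{document}
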